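# Fingerprints of Classical Instability beyond the Harmonic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inverted harmonic oscillator in a thermal bath is known to produce entropy at a rate fixed by its instability and by the friction. We study the same problem with an anharmonic, possibly time-dependent, potential added. The bath is treated exactly, at any coupling strength and at fixed Planck constant, and the initial state is any state with finite second moments. At positive temperature we prove that the entropy always grows linearly and that the survival probability always decays exponentially. For a localised anharmonicity of any size, in any dimension, we obtain $S(t)=\Lambda t+\text{const}+o(1)$, where $\Lambda$ is the sum of the damped instability rates, and we identify the constant. With one unstable direction the rate $\Lambda$ also holds for static potentials that do not decay. Periodic kicks can change it. For widely spaced kicks near the classical limit we prove that the rate approaches the phase-averaged Lyapunov exponent of the kicked motion, with the long-time limit taken first.

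## 1. Introduction

Zurek and Paz [1] proposed that an open quantum system with a chaotic classical limit produces von Neumann entropy $S(t)$ at a rate set by its Lyapunov exponents. Their argument used the inverted oscillator $p^2/2-\lambda^2x^2/2$ with negligible dissipation. Miller and Sarkar [2] allowed an arbitrary friction $\gamma_0$. For a Gaussian wavepacket in an Ohmic bath they found

$$\dot S\to\kappa,\qquad P(t)\propto e^{-\kappa t},\qquad \kappa=\sqrt{\lambda^2+\gamma_0^2}-\gamma_0, \tag{1}$$

where $P(t)$ is the survival probability. (Their name for this rate is $\kappa'$.) They also pointed out the weaknesses of the model: a quadratic potential gives neither quantum corrections to the Wigner dynamics nor chaos.

The quadratic theory has since been developed much further [3–5]. The strongest rigorous result that we know is due to De Palma and Hackl [6]. For finitely many modes, a general time-dependent quadratic Hamiltonian and any pure initial state with finite covariance, they show that the entanglement entropy is $\Lambda_At+o(t)$, where $\Lambda_A$ is a sum of Lyapunov exponents. The evidence for non-quadratic systems is largely numerical, and concerns the interval before the entropy saturates [7–9].

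In this paper we obtain the large-time behaviour of non-quadratic systems coupled to a continuum of bath modes. We set $\hbar=k_B=1$ and take

$$H_S(t)=\frac12\sum_{j=1}^d\left(p_j^2+k_jx_j^2\right)+U(x,t), \tag{2}$$

with $k_j<0$ for $1\le j\le m$ and $k_j>0$ for $j>m$, where $m\ge1$. The potential $U$ and its first two $x$-derivatives are bounded and continuous. They need not be small, so $U$ may create deep wells or a chaotic region.

Each coordinate has a Caldeira–Leggett bath [10] at temperature $T$, with a spectral density $I_j(\omega)$ satisfying the conditions of Section 3.1. For $j\le m$ let $\kappa_j$ be the positive zero of

$$D_j(z)=z^2+k_j+2\int_0^\infty\frac{I_j(\omega)}{\omega}\frac{z^2}{\omega^2+z^2}\,d\omega, \tag{3}$$

and put $\Lambda=\sum_{j\le m}\kappa_j$ and $N_j=D_j'(\kappa_j)$. The $\kappa_j$ are the Grote–Hynes frequencies of reaction rate theory [11]. For $I=(2\gamma_0/\pi)\omega e^{-\omega/\omega_c}$, $k=-\lambda^2$ and $\omega_c\to\infty$ one recovers the rate in eqn.(1).

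The following results hold for every initial state $\rho(0)$ with finite second moments.

**Result 1 (any potential).** If $T>0$, there are constants $c,C>0$ such that for all $t\ge0$

$$P(t)\le Ce^{-ct},\qquad ct-C\le S(t)\le\Lambda t+C. \tag{4}$$

**Result 2 (localised potentials).** Let $T>0$ and $|U(x,t)|\le C(1+|x_1|)^{-\delta}$ for some $\delta>0$, or let $T\ge0$ and $U=0$. Then the distribution of $(e^{-\kappa_jt}x_j)_{j\le m}$ converges to a density $f_\infty$ with finite differential entropy $h[f_\infty]$, and

$$S(t)=\Lambda t+h[f_\infty]+\frac12\sum_{j\le m}\ln\frac{e\,s_j^2}{2\pi}+S(\rho_{\rm eq})+o(1). \tag{5}$$

The variances $s_j^2$ and the Gaussian state $\rho_{\rm eq}$ of the stable coordinates are given in eqn.(18). They depend neither on $U$ nor on $\rho(0)$. If $U=0$, then also

$$e^{\Lambda t}P(t)\to(2\pi)^mf_\infty(0)\,{\rm Tr}\left[\rho(0)\,\Gamma(W)\otimes\rho_{\rm eq}\right]>0, \tag{6}$$

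where $W_j=p_j-\kappa_jx_j$ and $\Gamma$ is the centred Gaussian density with variances $s_j^2$.

**Result 3 (static potentials).** If $m=1$, $T>0$ and $U$ is independent of time, then $S(t)/t\to\kappa_1$. No decay of $U$ is required.

Driving can change the rate. For $d=m=1$ consider the kicks

$$U(x,t)=\frac{aN}{q^2}\cos qx\sum_{n\ge1}\delta(t-n\tau),\qquad 0<a<1. \tag{7}$$

The effective Planck constant is $q^2/N$. On the classical unstable direction, one period acts on $\theta=qx$ as $\theta\mapsto e^{\kappa\tau}(\theta+a\sin\theta)$. Averaging the stretching over the phase, as Chirikov did for the kicked rotor [12], gives the exponent

$$\Lambda_{\rm cl}=\kappa+\frac1\tau\int_0^{2\pi}\ln(1+a\cos\theta)\frac{d\theta}{2\pi}=\kappa+\frac1\tau\ln\frac{1+\sqrt{1-a^2}}{2}<\kappa. \tag{8}$$

**Result 4 (kicks).** Let $T\ge0$ and $\epsilon>0$. For all sufficiently small $q>0$, and all $\tau$ exceeding some $\tau_0(q,\epsilon)$, there is a constant $C$ such that

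$$|S(t)-\Lambda_{\rm cl}\,t|\le\epsilon\,t/\tau+C\qquad\text{for all }t\ge0. \tag{9}$$

Section 2 defines the dynamics, and Section 3 solves its linear part. Section 4 treats the survival probability and Section 5 the entropy. Section 6 discusses the scope of the results. The two appendices contain the longer estimates. The letters $c$ and $C$ denote positive constants, independent of $t$, which may change from line to line.

## 2. Dynamics of the Reduced Density Matrix

### 2.1 Initial state

The system starts in the state $\rho(0)$, uncorrelated with the bath. The free bath force on $x_j$ is

$$\phi_j(s)=\int_0^\infty\sqrt{I_j(\omega)}\left(a_j(\omega)e^{-i\omega s}+a_j^\dagger(\omega)e^{i\omega s}\right)d\omega .$$

Temperature enters the influence functional [13] only through the factor $\coth(\omega/2T)=1+2/(e^{\omega/T}-1)$. A thermal bath therefore gives exactly the same reduced dynamics as a bath in its vacuum together with classical forces $\zeta_j(t)$. These are independent, centred, stationary Gaussian processes with covariance

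$$\overline{\zeta_j(t)\zeta_j(0)}=2\int_0^\infty\frac{I_j(\omega)\cos\omega t}{e^{\omega/T}-1}\,d\omega .$$

We use this representation and write $\xi_j=\phi_j+\zeta_j$.

Let $\Psi$ be a purification of $\rho(0)$, tensored with the vacuum. We regard it as a constant function of $\zeta$. Norms of vectors, expectations $\langle\cdot\rangle$ and the partial trace defining $\rho(t)$ all include the average over $\zeta$.

### 2.2 Time evolution

The full Hamiltonian is

$$H(t)=H_S(t)+\sum_j\left[\int\omega\,a_j^\dagger a_j\,d\omega+x_j^2\int\frac{I_j}{\omega}\,d\omega-x_j\big(\phi_j(0)+\zeta_j(t)\big)\right]. \tag{10}$$

The term in $x_j^2$ is the usual counterterm. The quadratic part is self-adjoint by Nelson's commutator theorem, the force $\zeta$ contributes only Weyl operators, and $U$ is bounded. Hence the propagator $\mathcal U(t)$ exists for almost every $\zeta$.

We write $\mathcal U_0(t)$ for the propagator with $U=0$, and $V=\mathcal U_0^\dagger\,\mathcal U$. The Heisenberg operators of the two evolutions are related by $A(t)=V(t)^\dagger A^0(t)V(t)$. The anharmonic force $F_j(t)=-\partial_jU(x(t),t)$ is bounded in operator norm, uniformly in $t$ and $\zeta$.

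## 3. Specification of the Environment

### 3.1 Generalities

We drop the index $j$ where possible. The dissipation kernel is $\mu(t)=2\int I(\omega)\sin\omega t\,d\omega$, so that $[\phi(s),\phi(s')]=-i\mu(s-s')$. We assume that $I$ is continuous on $(0,\infty)$ and that, for some $c>0$ and some integer $n\ge0$,

$$I(\omega)\ge c\,\omega^ne^{-\omega/c},\qquad\int_0^\infty(\omega+\omega^{-1})I\,d\omega<\infty,\qquad\int_0^\infty|\mu|\,dt<\infty. \tag{11}$$

All densities proportional to $\omega^se^{-\omega/\omega_c}$ with $s>0$ qualify.

A hat will denote the Laplace transform, and $*$ convolution on $[0,t]$. The Heisenberg evolution of $\phi(0)$ is $\phi(t)+\mu*x$, which gives the quantum Langevin equation [14]

$$\ddot x+(k+\hat\mu(0))x-\mu*x=\xi+F. \tag{12}$$

Its solution is $x(t)=\dot G(t)x(0)+G(t)p(0)+G*(\xi+F)$, where $\hat G=1/D$.

For ${\rm Re}\,z>0$, eqn.(3) shows that ${\rm Im}\,D$ has the sign of ${\rm Im}\,z^2$. On the positive real axis $D$ increases strictly from $k$ to infinity. On the imaginary axis ${\rm Im}\,D(i\omega)=\pi I(\omega)\neq0$ for $\omega>0$. In the closed right half-plane $D$ thus has the single simple zero $\kappa$ if $k<0$, and no zero if $k>0$.

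### 3.2 Calculation of the response functions

We use the Paley–Wiener theorem [15]. It states that if $b\in L^1(0,\infty)$ and $1+\hat b$ has no zero in ${\rm Re}\,z\ge0$, then $1/(1+\hat b)=1+\hat r$ for some $r\in L^1(0,\infty)$.

For $k<0$ put $\tilde\mu(t)=\int_0^\infty e^{-\kappa s}\mu(t+s)\,ds$. This function is bounded and integrable, and $D(z)=(z-\kappa)(z+\kappa+\hat{\tilde\mu}(z))$. The theorem applies to $D/((z-\kappa)(z+1))$. It shows that $\eta=\dot G-\kappa G$, whose transform is $(z-\kappa)/D$, is integrable together with $\dot\eta$. Differentiating $\dot\eta+\kappa\eta+\tilde\mu*\eta=0$ shows that $\ddot\eta$ is integrable too. Since $\hat\eta(\kappa)=1/N$,

$$G(t)=\frac{e^{\kappa t}}{N}+g(t),\qquad g(t)=-\int_0^\infty e^{-\kappa s}\eta(t+s)\,ds. \tag{13}$$

For $k>0$ we apply the theorem to $D/(z+1)^2$, use eqn.(12) for the higher derivatives, and write $g=G$. In both cases $g$, $\dot g$ and $\ddot g$ are integrable and tend to zero.

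### 3.3 The unstable and stable amplitudes

For $j\le m$ we use the unstable normal mode of the system and bath together (compare Pollak [16]). At time $t$ its amplitudes are

$$\begin{aligned}u&=\frac1N\Big(p+\kappa x+\int_0^\infty e^{-\kappa s}[\phi(s)+\zeta(t+s)]\,ds\Big),\\ v&=p-\kappa x-\int_0^\infty e^{-\kappa s}[\phi(-s)+\zeta(t-s)]\,ds .\end{aligned} \tag{14}$$

From $i[H,\phi(s)]=\phi'(s)+\mu(s)x$ and $D(\kappa)=0$ one finds

$$\dot u=\kappa u+\frac FN,\qquad\dot v=-\kappa v+F,\qquad[u,v]=i,\qquad[u,x]=-\frac iN,\qquad[v,x]=-i. \tag{15}$$

We also need $W=p-\kappa x$ and the bath observable $Q=\phi(0)/\hat\mu(\kappa)$, where $\hat\mu(\kappa)>0$. Eqns.(12)–(15) give

$$\begin{aligned}x(t)-u(t)&=\dot g\,x(0)+g\,p(0)+g*(\xi+F)-\frac1N\int_0^\infty e^{-\kappa s}\xi(t+s)\,ds,\\ W(t)&=\dot\eta\,x(0)+\eta\,p(0)+\eta*(\xi+F),\\ \hat\mu(\kappa)\,[Q(t)-x(t)]&=\phi(t)-\tilde\mu\,x(0)-\tilde\mu*W .\end{aligned} \tag{16}$$

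Write $X=(x_1,\dots,x_m)$, and let $R$ denote the positions and momenta with $j>m$. All the kernels above are integrable, so

$$\sup_t\|A(t)\Psi\|<\infty\quad\text{for }A=X-u,\ W,\ v,\ Q-X,\ R,\qquad\|x_j(t)\Psi\|\le Ce^{\kappa_jt}\quad(j\le m). \tag{17}$$

These bounds also hold for the kicks of eqn.(7). There $F$ is a sequence of bounded impulses, and the sums of $|g|$ and $|\eta|$ over the kick times are bounded because $\dot g$ and $\dot\eta$ are integrable.

### 3.4 Large times in the harmonic case

For $U=0$, eqn.(16) gives

$$e^{-\kappa t}x^0(t)=u(0)+o(1),\qquad W^0(t)=\int_0^\infty\eta(s)\xi(t-s)\,ds+o(1).$$

Here $o(1)$ is a linear observable whose coefficients tend to zero in norm. The components of $R^0(t)$ have the same form as $W^0(t)$, with $g$ or $\dot g$ in place of $\eta$.

The coefficients of these stationary integrals are $e^{i\omega t}$ times fixed square-integrable functions, so they tend weakly to zero. Two things follow. Their commutators with $u(0)$ tend to zero. Their imaginary exponentials converge weakly to their Gaussian mean values, as one checks between coherent vectors multiplied by exponentials of $\zeta$, which span a dense set.

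Consequently, in any unit vector $\Phi$, the joint characteristic function of $(e^{-\kappa t}X^0(t),W^0(t),R^0(t))$ converges to a product of three factors. They are the characteristic functions of $u(0)$ in $\Phi$, of the density $\Gamma$, and of a centred Gaussian state $\rho_{\rm eq}$. With $\mathcal J_j=I_j\coth(\omega/2T)/|D_j(i\omega)|^2$, the variances are

$$s_j^2=\int_0^\infty(\omega^2+\kappa_j^2)\mathcal J_j\,d\omega,\qquad\langle x_j^2\rangle_{\rm eq}=\int_0^\infty\mathcal J_j\,d\omega,\qquad\langle p_j^2\rangle_{\rm eq}=\int_0^\infty\omega^2\mathcal J_j\,d\omega, \tag{18}$$

and all symmetrised cross correlations vanish.

## 4. The Survival Probability Function

### 4.1 Definition and context

As in [2], we define $P(t)={\rm Tr}[\rho(0)\rho(t)]$. The new difficulty is that $U$ might trap part of the state. For a closed system with a static potential this is a question in scattering theory, treated by Bony et al. [17]. Related rigorous results with a bath include Maassen's proof of relaxation for a restricted class of anharmonic wells [18], and thermal ionisation at weak coupling [19]. We need an exponential bound with no smallness condition.

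### 4.2 Decay for an anharmonic potential

Let $T>0$, and consider the coordinate $j=1$. The operator

$$Z=u(0)+\frac1N\int_0^\infty e^{-\kappa s}F(s)\,ds \tag{19}$$

is self-adjoint, being a bounded perturbation of $u(0)$. By eqn.(15), $\|e^{\kappa t}Z-u(t)\|\le C$. A trapped state would have $Z=0$.

Put $L_\ell(y)=\ell^2/(\ell^2+y^2)$. In Appendix A we prove that for some $\alpha>0$

$$\langle L_\epsilon(Z-z)\rangle\le C\epsilon^\alpha\qquad\text{for all }z\in\mathbb R,\ \epsilon>0. \tag{20}$$

If $A$ is self-adjoint and $B$ is bounded and self-adjoint, then

$$L_\ell(A+B)\le(1+\|B\|/\ell)^2\,L_\ell(A). \tag{21}$$

This follows from $(A+B+i\ell)^{-1}=[1-(A+B+i\ell)^{-1}B](A+i\ell)^{-1}$. Eqns.(20) and (21) give $\langle L_\ell(u(t)-z)\rangle\le C(\ell e^{-\kappa t})^\alpha$ for $\ell\ge1$.

To pass from $u$ to $x$, use the resolvent identity and commute $x-u$ to the right. Since $[x-u,u]=i/N$, eqn.(17) gives

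$$\left\|\left[(x(t)-z+i\ell)^{-1}-(u(t)-z+i\ell)^{-1}\right]\Psi\right\|\le C\ell^{-2}.$$

Hence $\langle L_\ell(x(t)-z)\rangle\le C(\ell e^{-\kappa t})^\alpha+C\ell^{-2}$. The choice $\ell=e^{\kappa t/2}$ yields

$$\sup_z\,{\rm Prob}\left(|x_1(t)-z|\le e^{\kappa_1t/2}\right)\le Ce^{-ct}. \tag{22}$$

Let $\Pi$ project onto $|x_1|\le e^{\kappa_1t/2}$. Inserting $\Pi+(1-\Pi)$ in the Hilbert–Schmidt norm $P^{1/2}=\|\rho(0)^{1/2}\rho(t)^{1/2}\|_2$ gives

$$P(t)^{1/2}\le({\rm Tr}\,\Pi\rho(t))^{1/2}+({\rm Tr}\,(1-\Pi)\rho(0))^{1/2}\le Ce^{-ct}.$$

This is the first part of eqn.(4).

### 4.3 The prefactor in the harmonic case

Let $U=0$ and $T\ge0$. Let $\chi_t(\theta,\theta')$ be the characteristic function of $\rho(t)$, with $\theta$ conjugate to $X$ and $\theta'$ conjugate to $(W,R)$. Plancherel's formula and a rescaling of $\theta$ give

$$e^{\Lambda t}P(t)=(2\pi)^{-d}\int\chi_0(-e^{-\kappa t}\theta,-\theta')\,\chi_t(e^{-\kappa t}\theta,\theta')\,d\theta\,d\theta'.$$

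The second factor converges by Section 3.4. Its modulus is bounded by the Gaussian factor contributed by the bath, whose covariance has a positive definite limit. Dominated convergence therefore gives the limit in eqn.(6), with $f_\infty$ the density of $u(0)$.

This density is a convolution with a Gaussian, so $f_\infty(0)>0$. Next, $[x,p]=i$ implies $\int\omega I|D|^{-2}d\omega=1/2$ for $j>m$. The strict Cauchy–Schwarz inequality then gives $\langle x_j^2\rangle_{\rm eq}\langle p_j^2\rangle_{\rm eq}>1/4$, so $\rho_{\rm eq}$ has trivial kernel. The limit is therefore positive.

## 5. Asymptotic Entropy Increase

### 5.1 Reduction to a classical entropy

For commuting observables $A$, let $\mathcal H(A)$ be the Shannon entropy of their integer parts. An integer vector of bounded mean length has bounded entropy. So if $A$ and $B$ commute and $\langle|A-B|\rangle\le C$, the conditional entropy of either integer part given the other is bounded.

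The observables $X$ and $Q$ belong to the system and the bath respectively. By Holevo's bound [20], $S(t)$ is at least the mutual information of their integer parts. Eqn.(17) then gives $S(t)\ge\mathcal H(X(t))-C$.

Conversely, $S(t)$ is at most the Wehrl entropy [21], which we form with the canonical pairs $(X,W)$ and $R$. By subadditivity and eqn.(17), this is at most $\mathcal H(X(t))+C$.

Finally, $X$ and $u$ can be made to commute by adding suitable multiples of the two quadratures of auxiliary oscillators in their ground states. This adds only bounded noise. Therefore, for any $T\ge0$, and for kicks as well,

$$S(t)=\mathcal H(X(t))+O(1)=\mathcal H(u(t))+O(1). \tag{23}$$

The last bound in eqn.(17) gives $\mathcal H(X(t))\le\Lambda t+C$. For $T>0$, eqn.(22) gives $\mathcal H(X(t))\ge ct-C$. This completes the proof of Result 1.

### 5.2 Localised potentials

Put $\Phi(t)=V(t)\Psi$. Under the hypotheses of Result 2, eqn.(22) gives $\|\dot\Phi(t)\|=\|U(x(t),t)\Psi\|\le Ce^{-ct}$. Thus

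$$\|\Phi(t)-\Phi(s)\|\le Ce^{-cs}\qquad(t\ge s), \tag{24}$$

and $\Phi(t)$ has a limit $\Phi_+$. The entropy is not continuous enough for this alone to give eqn.(5), so we first show that $\rho(t)$ is smooth in phase space.

Let $\mathcal D$ be the Weyl operator that shifts each $X_j$ by $e^{\kappa_jt}y_j$ and each $W_j$ by $w_j$. We claim that for some $\gamma>0$

$$\|\mathcal D\rho(t)\mathcal D^\dagger-\rho(t)\|_1\le C(|w|+|y|^\gamma). \tag{25}$$

The shift of $W$ is $e^{iw\cdot X}$. It differs from $e^{iw\cdot(X-Q)}$ by a bath unitary, which does not affect the partial trace. Eqn.(17) therefore gives the term $C|w|$.

The shift of $X$ is generated by $W$, which differs from $v$ by a bath operator. Since $v^0(t)=e^{-\kappa t}v(0)$, this shift changes $\rho(t)$ by at most $2\|(e^{-iy\cdot v(0)}-1)\Phi(t)\|$. Eqn.(17) gives $\|v_j(0)\Phi(s)\|\le Ce^{\Lambda s}$. By eqn.(24), the change is at most $C|y|e^{\Lambda s}+Ce^{-cs}$ for any $s\le t$, and the second term is absent when $s=t$. For $|y|\le1$, the choice $s=\min\{t,\ \ln(1/|y|)/(\Lambda+c)\}$ proves eqn.(25). For $|y|>1$ it is trivial.

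Now take coherent states $|b,w\rangle$ for the pairs $(X_j,W_j)$, squeezed so that $X_j$ has variance $e^{\kappa_jt}/2$. Define

$$(\mathcal M\rho)(b,w)=\langle b,w|\rho|b,w\rangle,$$

an operator on the stable coordinates. With the trace $(2\pi)^{-m}\int db\,dw\,{\rm tr}$, both $\mathcal M$ and its adjoint are completely positive, unital and trace preserving. The operator Jensen inequality gives the Berezin–Lieb bounds [22]

$$S(\rho)\le S(\mathcal M\rho)\le S(\mathcal M^\dagger\mathcal M\rho). \tag{26}$$

The map $\mathcal M^\dagger\mathcal M$ is a Gaussian average of the shifts $\mathcal D$, in which both $y_j$ and $w_j$ have variance $e^{-\kappa_jt}$. By eqn.(25) it moves $\rho(t)$ by at most $Ce^{-ct}$ in trace norm.

Winter's continuity bound [23] implies the following. Two states of $d$ oscillators, with mean excitation number at most $E$ and trace distance at most $\epsilon\le1/2$, differ in entropy by at most $C\epsilon\ln((2+E)/\epsilon)$. Here $E\le Ce^{2\Lambda t}$, so the two ends of eqn.(26) differ by $O(te^{-ct})$.

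In terms of the normalised density $\sigma_t(y,w)=(2\pi)^{-m}e^{\Lambda t}(\mathcal M\rho(t))(e^{\kappa t}y,w)$, we have shown that

$$S(t)=\Lambda t-m\ln2\pi-\int{\rm tr}\,\sigma_t\ln\sigma_t\,dy\,dw+o(1). \tag{27}$$

By eqn.(17), the densities $\sigma_t$ have bounded second moments in $y$, $w$ and $R$. By eqn.(25), they are uniformly Hölder continuous in $L^1$ under translations. Appendix B shows that such a family is relatively compact in $L^1$, and that the entropy integral is finite and continuous on its closure.

The characteristic function of $\sigma_t$ is that of $(e^{-\kappa t}X^0(t),W^0(t),R^0(t))$ in the vector $\Phi(t)$, times a Gaussian factor that tends to one. By eqn.(24) and Section 3.4, every limit point of $\sigma_t$ is the product of the law of $u(0)$ in $\Phi_+$ with $\Gamma(w)\rho_{\rm eq}$. That law therefore has a density $f_\infty$, and

$$\sigma_t\to f_\infty(y)\,\Gamma(w)\,\rho_{\rm eq}\quad\text{in }L^1.$$

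The entropy of the limit is $h[f_\infty]+\frac12\sum_j\ln(2\pi es_j^2)+S(\rho_{\rm eq})$. Substitution in eqn.(27) gives eqn.(5) and completes the proof of Result 2.

### 5.3 Static potentials

Let $m=1$ and $T>0$, with $U$ static. Displaying the dependence of $Z$ on the noise, we have

$$e^{\kappa t}Z[\zeta]=\mathcal U(t)^\dagger Z[\zeta(t+\cdot)]\,\mathcal U(t).$$

The noise is stationary, and $\mathcal U(t)\Psi\to\Psi$ as $t\to0$. Hence ${\rm Prob}(e^{\kappa t}Z\in E)\to{\rm Prob}(Z\in E)$ for every Borel set $E$.

If $E$ is Lebesgue null and excludes zero, Fubini's theorem shows that the first probability vanishes for almost every $t$. So ${\rm Prob}(Z\in E)=0$. Eqn.(20) rules out an atom at zero, and $Z$ therefore has a density.

Given $\epsilon>0$, choose a set $B$ on which this density is bounded and for which $\Psi_1=1_B(Z)\Psi$ satisfies $\|\Psi-\Psi_1\|\le\epsilon$. For a unit interval $J$ centred at $z$, eqn.(21) gives

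$$\|1_J(u(t))\Psi_1\|^2\le C\langle\Psi_1,L_1(e^{\kappa t}Z-z)\Psi_1\rangle\le C_\epsilon e^{-\kappa t}.$$

In the state $\Psi$, at most $e^{(\kappa-\epsilon)t}$ of the integer intervals have probability above $e^{-(\kappa-\epsilon)t}$. By the last bound, their union has probability at most $\epsilon^2+o(1)$. Hence

$$\mathcal H(u(t))\ge(1-\epsilon^2-o(1))(\kappa-\epsilon)t .$$

Together with eqns.(4) and (23), this proves Result 3.

### 5.4 The kicked oscillator

We now take the potential of eqn.(7), and write $A=aN/q^2$ and $\hbar_e=q^2/N$. The constants $C_q$ may depend on $q$. In this subsection $o(1)$ refers to $\tau\to\infty$ at fixed $q$, uniformly in the number of the kick.

Define $Y$ by $x=u-v/N+Y$. By eqn.(15), $Y$ commutes with $u$ and $v$. The Stone–von Neumann theorem represents the state as a vector-valued function $\psi(u)$, with $v=-i\partial_u$ and with $Y$ acting on the values.

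Let $\psi^-$ and $\psi^+$ be the states just before and just after a kick, and put $f^\pm(u)=\|\psi^\pm(u)\|^2$. Each impulse has norm at most $C_q$, and $\sum_{j\ge1}|g(j\tau)|\to0$. For large $\tau$, eqns.(15) and (16) therefore give

$$\|v\psi^-\|=o(1),\qquad\|v\psi^+\|\le C_q,\qquad\|Y\psi^-\|\le C, \tag{28}$$

with $C$ independent of $q$.

Between kicks $u$ is multiplied by $e^{\kappa\tau}$, so its differential entropy increases by exactly $\kappa\tau$. To find the change at a kick, divide the $u$ axis into cells of length $\ell=2\pi/q$. Let a bar denote the average over a cell, and let $K^\pm$ be the cell index. Then

$$h[f^\pm]=\mathcal H(K^\pm)+\ln\ell-\mathcal R[f^\pm],\qquad\mathcal R[f]=\int f\ln(f/\bar f)\,du. \tag{29}$$

*The state after a kick.* The kick operator is $\mathcal K=e^{-iA\cos qx}=\sum_lc_le^{ilqx}$, with rapidly decreasing $c_l$. Moreover

$$e^{ilqx}=e^{-il^2\hbar_e/2}\,e^{ilq(u+Y)}\,e^{-ilqv/N}.$$

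By eqn.(28), the last factor may be dropped when acting on $\psi^-$. By the Poincaré inequality, $\psi^-$ may be replaced by $\bar\psi^-$. Each step costs $o(1)$ in norm, so

$$\psi^+=\chi(qu+qY)\,\bar\psi^-+o(1),\qquad\chi(\theta)=\sum_lc_l\,e^{-il^2\hbar_e/2}e^{il\theta}.$$

Let $M=|\chi|^2$. Its $l$-th Fourier coefficient is

$$\sum_jc_j^*c_{j+l}\,e^{-il(j+l/2)\hbar_e}=\int_0^{2\pi}e^{-2iA\sin(l\hbar_e/2)\sin\theta-il\theta}\,\frac{d\theta}{2\pi}=J_l\big(-2A\sin(l\hbar_e/2)\big).$$

In particular $M$ has mean one. Since $A\hbar_e=a$, this coefficient tends to $J_l(-la)$ as $q\to0$. The limit is the $l$-th coefficient of the function $M_0$ defined by

$$M_0(\theta+a\sin\theta)=\frac1{1+a\cos\theta}.$$

Choose $s>0$ with $a\sinh s<s$. The bound $|J_l(y)|\le\exp(|y|\sinh s-|l|s)$ dominates the coefficients, so $M\to M_0$ uniformly.

*The change within cells.* Put $f_*=\|\bar\psi^-\|^2$ and $\tilde f=\langle\bar\psi^-,M(qu+qY)\bar\psi^-\rangle$, as functions of $u$. Then $f^--f_*$ and $f^+-\tilde f$ are $o(1)$ in $L^1$, and the cell average of $\tilde f$ is exactly $f_*$. The continuity of $\mathcal R$ proved in Appendix B gives $\mathcal R[f^-]=o(1)$ and $\mathcal R[f^+]=\mathcal R[\tilde f]+o(1)$.

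For small $q$, the ratio $\tilde f/f_*$ lies in a fixed compact subset of $(0,\infty)$. The last bound in eqn.(28) gives

$$\int|\tilde f-M_0(qu)f_*|\,du\le\|M-M_0\|_\infty+Cq=:\epsilon_q,$$

and $\epsilon_q\to0$ as $q\to0$. Therefore

$$\mathcal R[f^+]=\int_0^{2\pi}M_0\ln M_0\,\frac{d\theta}{2\pi}+O(\epsilon_q)+o(1)=-\int_0^{2\pi}\ln(1+a\cos\theta)\,\frac{d\theta}{2\pi}+O(\epsilon_q)+o(1). \tag{30}$$

*The change of the cell index.* Because the cell average of $\tilde f$ is $f_*$, the laws of $K^+$ and $K^-$ are $o(1)$ apart in total variation. Also, $e^{ilqx}$ translates $u$ by $lq/N$. For every 1-Lipschitz function $\varphi$ this gives

$$\|\mathcal K^\dagger\varphi(u)\mathcal K-\varphi(u)\|\le\sum_l|l\,c_l|\,q/N\le C_q .$$

By Kantorovich duality, the two laws are at Wasserstein distance at most $C_q$. That distance depends only on their difference, so we may couple them with their common mass held fixed. In this coupling $K^+-K^-$ vanishes with probability $1-o(1)$ and has mean absolute value at most $C_q$. Its entropy is thus $o(1)$, and $\mathcal H(K^+)-\mathcal H(K^-)=o(1)$.

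Combining this with eqns.(29) and (30), we find that $h[f^-]$ increases from one kick to the next by $\Lambda_{\rm cl}\tau+O(\epsilon_q)+o(1)$.

At any time, $u(t)$ differs from its value just before the next kick by a factor between $e^{-\kappa\tau}$ and one. Eqns.(23) and (29) then give $S(t)=h[f^-]+O(1)$, uniformly in the number of that kick. Summing the increments gives eqn.(9) and proves Result 4.

## 6. Conclusion

The damped instability rate of Miller and Sarkar does not rely on Gaussian states, an Ohmic bath or a quadratic potential. A localised anharmonicity of any size affects the large-time entropy only through the constant $h[f_\infty]$. In particular, $S(t+s)-S(t)\to\Lambda s$ for every $s$.

When the nonlinearity acts at all times, as it does for the kicks, the rate can move to the Lyapunov exponent of the nonlinear motion. Result 4 establishes a Zurek–Paz law for this family, with friction and memory, and with $t\to\infty$ taken before the classical limit. The law has a limit of validity. For $a>2$ the phase average of $\ln|1+a\cos\theta|$ is $\ln(a/2)>0$, whereas eqn.(23) still gives $S(t)\le\kappa t+C$. The entropy cannot follow that larger exponent indefinitely.

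Several questions remain open. We have not determined the exact decay exponent of $P(t)$ for $U\ne0$, and we do not claim that it equals $\Lambda$. For $U\neq0$, Results 1–3 use thermal noise and do not cover $T=0$. We have proved the convergence of $S(t)-\Lambda t$ but not of its derivative. Unbounded anharmonicities, including confining ones, lie outside the method.

## Appendix A: Proof of eqn.(20)

We extract independent Gaussian amplitudes from the noise and average over them. This idea comes from the proof of Wegner estimates for Gaussian random potentials [24]. Here the dependence on each amplitude is not monotone, so we obtain a fixed gain from each one and iterate.

We work with $j=1$ and hold the other noises fixed. Take $\beta(t)=c_0(d/dt)^ne^{-t^2}$, with $n$ as in eqn.(11). For small $c_0>0$, its Fourier transform $\tilde\beta$ satisfies

$$(1+\omega^2)|\tilde\beta(\omega)|^2\le\frac{\pi I(\omega)}{e^{\omega/T}-1}\qquad(\omega>0). \tag{A1}$$

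Also $|\beta(t)|\le Ce^{2\kappa t}$, and $b_\infty=N^{-1}\int_{-\infty}^\infty e^{-\kappa t}\beta(t)\,dt>0$.

### Response to one pulse

Add $r\beta(\cdot-t_0)$ to $\zeta$. This shifts $u(0)$ by $rb\,e^{-\kappa t_0}$, where $b=N^{-1}\int_{-t_0}^\infty e^{-\kappa s}\beta(s)\,ds$. For all large $t_0$ we have $b_\infty/2\le b\le2b_\infty$.

The pulse shifts $x_1^0(s)$ by the number $r\,y(s)$, where $y=G*\beta(\cdot-t_0)$. Since $|G(s)|\le Ce^{\kappa s}$, we have $|y(s)|\le Ce^{2\kappa(s-t_0)}$. By Duhamel's formula, $V(s)$ changes in norm by at most $C|r|\int_0^s|y|$. Since $\partial_1U$ is bounded and Lipschitz, $F(s)$ changes by at most $C\min\{1,|r|e^{2\kappa(s-t_0)}\}$.

Integrating against $e^{-\kappa s}$ gives, for every noise path,

$$\left\|e^{\kappa t_0}\big(Z[\zeta+r\beta(\cdot-t_0)]-Z[\zeta]\big)-rb\right\|\le C|r|^{1/2}. \tag{A2}$$

For large $r$ the direct effect of the pulse thus dominates that of the anharmonicity, however large $U$ is.

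### Averaging over one pulse

Put $A(r)=e^{\kappa t_0}(Z[\zeta+r\beta(\cdot-t_0)]-z)$. Choose a large $\varrho>1$, set $\ell'=\varrho^{3/4}$, and let $\ell\ge\ell'$. Eqns.(21) and (A2) give

$$L_{\ell'}(A(r+\varrho))\le(1+C\varrho^{-1/4})^2\,L_{\ell'}(A(r)+b\varrho).$$

For real $y$, one of $|y|$ and $|y+b\varrho|$ is at least $b\varrho/2$. Also, $y^2[L_{\ell'}(y)+L_{\ell'}(y+b\varrho)]\le C_\varrho$. Hence

$$L_{\ell'}(y)+L_{\ell'}(y+b\varrho)\le\left(1+C\varrho^{-1/2}+C_\varrho\ell^{-2}\right)L_\ell(y).$$

For every $r$, eqns.(21) and (A2) also give

$$L_{\ell'}(A(r))\le L_\ell(A(r))\le\big(1+C(1+|r|)/\ell\big)^2L_\ell(A(0)). \tag{A3}$$

We may therefore fix $\varrho$ so that, for all large $\ell$ and all $0\le r\le1$,

$$L_{\ell'}(A(r))+L_{\ell'}(A(r+\varrho))\le\tfrac32L_\ell(A(0)).$$

Now let $r$ be a standard Gaussian variable, and let $\delta>0$ be the minimum of its density on $[0,\varrho+1]$. Split off $\delta$ times Lebesgue measure on each of $[0,1]$ and $[\varrho,\varrho+1]$. Apply the last inequality to this part, and eqn.(A3) to the remainder. For all large $\ell$,

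$$\mathbb E_r\,L_{\ell'}(A(r))\le\left[\tfrac32\delta+(1-2\delta)+O(1/\ell)\right]L_\ell(A(0))\le(1-\delta/4)\,L_\ell(A(0)). \tag{A4}$$

This operator inequality is uniform in $\zeta$, $z$ and large $t_0$.

### Averaging over many pulses

Define $t_1$ by $e^{\kappa t_1}=\ell/\ell'$, and put $t_k=kt_1$. We take $\ell$ so large that $t_1\ge1$ and eqn.(A4) applies at every $t_k$.

For a real test function $\varphi$, let $\vartheta(t)=\int\varphi(s)\beta(s-t)\,ds$. The Sobolev inequality on unit intervals, Plancherel's formula and eqn.(A1) give

$$\sum_k\vartheta(t_k)^2\le2\int(\vartheta^2+\dot\vartheta^2)\,dt\le{\rm Var}\int\varphi\,\zeta\,dt .$$

Hence, for every $K$, the process $\zeta$ has the law of $\zeta'+\sum_{k=1}^Kr_k\beta(\cdot-t_k)$. Here the $r_k$ are independent standard Gaussian variables, and $\zeta'$ is an independent Gaussian process.

Apply eqn.(A4) to $r_K$, then to $r_{K-1}$, and so on, using $L_\ell(e^{\kappa t_k}y)=L_{\ell'}(e^{\kappa t_{k-1}}y)$ at each step. Since $\Psi$ does not depend on the noise,

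$$\left\langle L_{\ell'}\big(e^{\kappa t_K}(Z-z)\big)\right\rangle\le(1-\delta/4)^K .$$

As $L_\epsilon$ increases with $\epsilon$, eqn.(20) follows with $\alpha=-\ln(1-\delta/4)/(\kappa t_1)$.

## Appendix B: Continuity of the entropies

### The densities $\sigma_t$

By the moment bound, projection onto finitely many oscillator levels of $R$ approximates $\sigma_t$ uniformly in the norm $\int\|\cdot\|_1\,dy\,dw$. Each remaining matrix element is tight and equicontinuous under translations. The Kolmogorov–Riesz theorem gives relative compactness.

An integrable function on $\mathbb R^{2m}$ with $L^1$ Hölder exponent $\gamma$ lies in $L^{1+\delta}$ for small $\delta$, by the Besov embedding $B^\gamma_{1,\infty}\subset L^{1+\delta}$. Hence

$$\int{\rm tr}\,\sigma_t^{1+\delta}\le\int({\rm tr}\,\sigma_t)^{1+\delta}\le C .$$

Put $B=1+|y|^2+|w|^2+|R|^2$. Young's and Jensen's inequalities in an eigenbasis of $\sigma_t$ give, for small $\delta$,

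$$\int{\rm tr}\,\sigma_t^{1-\delta}\le\int{\rm tr}\,\sigma_tB+\int{\rm tr}\,B^{1-1/\delta}\le C .$$

Both bounds pass to limit points by Fatou's lemma.

For any $\epsilon>0$, the function $s\ln s$ is the sum of a Lipschitz function vanishing at zero and a remainder bounded by $\epsilon(s^{1-\delta}+s^{1+\delta})$. The $\ell^1$ distance between the ordered eigenvalues of two operators is at most the trace norm of their difference. Two entropy integrals therefore differ by at most $C_\epsilon\int\|\sigma-\sigma'\|_1+C\epsilon$. This proves finiteness and continuity.

### The functional $\mathcal R$

On each cell, $f=\|\psi\|^2$ satisfies $\sup f\le2\bar f+2\ell\int_{\rm cell}\|\psi'\|^2du$. By eqn.(28),

$$\int\frac{(f^\pm)^2}{\bar f^\pm}\,du\le2+2\ell^2\|v\psi^\pm\|^2\le C_q .$$

The same kind of bound holds for $f_*$ and $\tilde f$, because $M$ is bounded. In particular $\mathcal R$ is bounded on all these functions.

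Write $s\ln s$ as a compactly supported Lipschitz function $\varphi(s)$ plus a remainder bounded by $\epsilon(1+s^2)$. The expression $\bar f\varphi(f/\bar f)$ is Lipschitz in the pair $(f,\bar f)$, and cell averaging contracts $L^1$. For any two of the functions above it follows that

$$|\mathcal R[f]-\mathcal R[f']|\le C_\epsilon\|f-f'\|_1+C_q\,\epsilon .$$

This is the continuity used in Section 5.4.
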